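\documentclass[a4paper,oneside]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cells}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gib}{\mathcal{G}_\sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dense}{\mathfrak{D}}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\on}{\mathtt{on}}
\newcommand{\off}{\mathtt{off}}
\newcommand{\idle}{\mathtt{idle}}
\newcommand{\blank}{\square}
\newcommand{\eps}{\varepsilon}
\newcommand{\Past}{\mathrm{Past}}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\str}{str}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
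\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Characterisation of the Ground States\\
of Uniformly Chaotic Finite-Range Lattice Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A lattice model is uniformly chaotic if it has several ground states and every cooling
trajectory of Gibbs measures accumulates on all of them.
Gayral, Sablik and Taati proved that, for computable finite-range interactions and up to
computable affine homeomorphisms, the sets of ground states of such models are the compact,
connected, $\Pi_2$-computable sets of measures with more than one point.
Their realisation of these sets rests on a six-layer hierarchical tiling
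and on entropy estimates at infinitely many scales.

We give a short, self-contained proof that needs neither.
Our model has three local rules, and its defects are exactly independent in every equilibrium
state. At low temperature, it consists of rare, isolated runs of one Turing machine, whose
output is copied along the rows. The Gibbs measures are thus asymptotic to the Abel means of a
single sequence, which we can program.
The same argument realises every non-empty, compact, connected, $\Pi_2$-computable set of
invariant measures of a one-dimensional full shift as a set of striped ground states.

\medskip\noindent\textbf{Keywords:} Gibbs Measures, Chaotic Temperature Dependence,
Ground States, Probabilistic Cellular Automata, Abel Means, Computability.

\medskip\noindent\textbf{MSC2020 subject classifications:}
Primary 82B20, 37D35; Secondary 68Q04, 37B15, 03D78.
\end{abstract}

\section{Introduction}

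\subsection{Background}

The Gibbs measures of a lattice model need not converge when the temperature is lowered to zero.
This was first shown by van~Enter and Ruszel~\cite{ER}, for continuous spins.
With a finite alphabet and finite-range interactions, convergence always holds in dimension
one~\cite{Bremont}. Chazottes and Hochman~\cite{CH} showed that it can fail in dimension three.
Two-dimensional examples were then obtained by Chazottes and Shinoda~\cite{CS} and by Barbieri,
Bissacot, Dalle~Vedove and Thieullen~\cite{BBDT}.
These three constructions go through the simulation of effectively closed subshifts by
subshifts of finite type.

Gayral, Sablik and Taati~\cite{GST} determined which sets of accumulation points can occur when
the choice of Gibbs measures along the way is irrelevant.
They embed computations in a variant of the Robinson tiling, and tune the number of admissible
patterns so that each of a sequence of scales dominates on its own interval of temperatures.
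The sensitivity of such sets to perturbations of the potential was later studied by Gayral and
Sablik~\cite{GS}.

Similar characterisations are known for cellular automata.
Hellouin de Menibus and Sablik~\cite{HS} realised connected $\Pi_2$-computable sets as sets of
limit measures, using machines that compute longer and longer words and display them
periodically.
Marsan and Sablik~\cite{MS} did the same for zero-noise limits of perturbed automata.
In their construction the noise starts the computations, so that a weaker noise lets them run
for longer. Competing computation zones are compared, and the youngest survives.

Noisy automata are related to Gibbs measures by a classical correspondence, due to Domany and
Kinzel~\cite{DK} and to Goldstein, Kuik, Lebowitz and Maes~\cite{GKLM}: their stationary
space-time diagrams are the shift-invariant Gibbs measures of a finite-range interaction.
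Mi\k{e}kisz and Taati~\cite{MT} recently used it, with the temperature as a noise parameter,
to construct quasicrystalline Gibbs states.

\subsection{Main Result}

Let $\Gib(\beta)$ be the set of shift-invariant Gibbs measures at inverse temperature $\beta$.
The accumulation points of these sets as $\beta\to\infty$ are the \emph{ground states}, and they
form the set $\Gib(\infty)$.
Following~\cite{GST}, a model is \emph{uniform} if every \emph{trajectory}
$(\mu_\beta)_{\beta>0}$, with $\mu_\beta\in\Gib(\beta)$, accumulates on the whole of
$\Gib(\infty)$. It is \emph{uniformly chaotic} if, in addition, $\Gib(\infty)$ has at least two
elements. We give a new proof of the main theorem of~\cite{GST}.

\begin{maintheorem}[Gayral, Sablik and Taati]
If a computable finite-range interaction defines a uniform model, then $\Gib(\infty)$ is closed,
connected and $\Pi_2$-computable.

In the other direction, let $K$ be a non-empty, closed, connected, $\Pi_2$-computable set of
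probability measures on $\{\pm1\}^\N$.
Then some finite-range interaction on $\Z^2$ with values in $\{0,1\}$ defines a uniform model
whose set $\Gib(\infty)$ is the image of $K$ under an affine homeomorphism.
This homeomorphism and its inverse are computable, by algorithms that do not depend on $K$.
The model is uniformly chaotic unless $K$ is a singleton.
\end{maintheorem}

Almost all of the difficulty lies in the second part.
Our starting point combines the correspondence of~\cite{DK,GKLM} with the idea, taken
from~\cite{MS}, of computations started by noise.
We do not use the realisation theorems of~\cite{HS,MS}, nor their automata.
What makes the construction short is that, in a lattice model, we may give different energies
to \emph{stopping} a machine, \emph{starting} a machine and \emph{breaking} a rule.
With the values $2$, $10$ and $13$, a typical run is stopped long before it can meet another run
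or an error. Hence there is no conflict to arbitrate and no error to correct.
The runs fill a vanishing fraction of the plane, but they still determine the limit measures,
because a local rule can copy a letter along a row over any distance.

The aperiodic tiling, the marker counts and the overlapping temperature intervals of~\cite{GST}
are thereby replaced by three rules and four union bounds.
Apart from textbook facts about entropy, Gibbs measures and Turing machines, everything we use
is proved below.
We also obtain an exact realisation of sets of one-dimensional invariant measures
(Corollary~\ref{cor:stripes}).

The model of~\cite{GST} has two features, not asserted in the theorem, that ours lacks.
Its interaction has range one, whereas ours has a larger range, the same for all $K$.
Also, all of its invariant measures of zero energy encode measures on $\{\pm1\}^\N$, whereas our
model has further zero-energy measures, which are not ground states.

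\subsection{Overview of the Paper}

\begin{itemize}
\item Section~\ref{sec:setting} fixes the notation and recalls two standard lemmas on the
pressure.
\item Section~\ref{sec:obstructions} proves the first part of the theorem.
\item Section~\ref{sec:construction} associates an interaction with any Turing machine that
emits one letter per step.
\item Section~\ref{sec:gibbs} shows that the Gibbs measures of this interaction are close to the
Abel means of the emitted sequence.
\item Section~\ref{sec:forcing} programs these Abel means, and deduces the second part of the
theorem.
\end{itemize}

\section{Setting}\label{sec:setting}

\subsection{Configurations and Measures}

For a finite alphabet $\A$, let $\Omega_\A=\A^{\Z^d}$, with shifts $\sigma^v(x)_u=x_{u+v}$, and
let $I_n=\ii{0}{n-1}^d$.
We write $\M(X)$ for the Borel probability measures on $X$, and $\M_\sigma(X)$ for the
shift-invariant ones. With $[w]$ the cylinder of a pattern $w$, put
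\[
d_n(\mu,\nu)=\sum_{w\in\A^{I_n}}\bigl|\mu([w])-\nu([w])\bigr| ,\qquad
d^*=\sum_{n\geq1}2^{-n-1}d_n .
\]
The terms of index greater than $n$ contribute at most $2^{-n}$ to $d^*$.
On the compact spaces $\M_\sigma(\Omega_\A)$ and $\M(\{\pm1\}^\N)$, the function $d^*$ is a
metric for the weak-$*$ topology.
The set of accumulation points of a sequence $(\mu_j)$ is $\Acc(\mu_j)$.
If $u$ is a non-empty word on an alphabet $\B$, then $\widehat u\in\M_\sigma(\B^\Z)$ is the
uniform measure on the orbit of the periodic sequence $\cdots uuu\cdots$.

\subsection{Interactions, Pressure and Equilibrium States}

A \emph{finite-range interaction} is a shift-invariant family of functions $\Phi_I$ on
$\Omega_\A$, indexed by the finite sets $I\subseteq\Z^d$, such that $\Phi_I(x)$ depends only on
$x_I$ and vanishes when $I$ has large diameter.
Its \emph{potential} $\varphi=\sum_{I\ni0}\Phi_I/|I|$ is \emph{local}, that is, it depends on
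finitely many sites.
The interaction is \emph{computable} if its finitely many values are computable real numbers.

Logarithms are in base $2$.
The entropy per site $h(\mu)=\lim_n n^{-d}H_\mu(x_{I_n})=\inf_n n^{-d}H_\mu(x_{I_n})$ is affine
and upper semi-continuous on $\M_\sigma(\Omega_\A)$.
Order $\Z^2$ row by row from bottom to top, and from left to right within a row, and let $\Past$
be the set of sites that precede the origin. For $d=2$ we then have
\begin{equation}\label{eq:past}
h(\mu)=H_\mu(x_0\mid x_{\Past}) .
\end{equation}
These facts can be found in~\cite[Chapter~15]{Georgii}.

For a local function $\psi$, let $P(\psi)$ be the maximum of $h(\mu)+\mu(\psi)$ over
$\M_\sigma(\Omega_\A)$, and $\Eq(\psi)$ the set of maximisers, which is non-empty, compact and
convex. As in~\cite{GST}, we define $\Gib(\beta)=\Eq(-\beta\varphi)$.
These equilibrium states coincide with the shift-invariant Gibbs
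measures~\cite[Theorem~4.2]{Ruelle}, but we only use the variational definition.

\begin{lemma}[Continuity]\label{lem:continuity}
Let $\psi_n$ and $\psi$ be local, with $\psi_n\to\psi$ uniformly.
If $\mu_n\in\Eq(\psi_n)$ and $\mu_n\to\mu$, then $\mu\in\Eq(\psi)$.
Consequently, $\{\beta:\Gib(\beta)\subseteq U\}$ is open whenever $U$ is open.
\end{lemma}

\begin{proof}
For any invariant $\nu$, take the limit superior in
$h(\mu_n)+\mu_n(\psi_n)\geq h(\nu)+\nu(\psi_n)$.
The second claim follows from the first, as the complement of $U$ is compact.
\end{proof}

Suppose that $\psi$ depends only on the sites of $\ii{-r}{r}^d$, and let $n>2r$. The sum
$S_n\psi=\sum_{v\in\ii{r}{n-1-r}^d}\psi\circ\sigma^v$ is a function of the pattern on $I_n$.
Put $Z_n(\psi)=\sum_{w\in\A^{I_n}}2^{S_n\psi(w)}$.

\begin{lemma}[Finite-Window Pressure]\label{lem:pressure}
We have $\bigl|P(\psi)-n^{-d}\log Z_n(\psi)\bigr|\leq 2dr\|\psi\|_\infty/n$.
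\end{lemma}

\begin{proof}
By Jensen's inequality, every distribution $\pi$ on $\A^{I_n}$ satisfies
$H(\pi)+\pi(S_n\psi)\leq\log Z_n(\psi)$, with equality for $\pi=2^{S_n\psi}/Z_n(\psi)$.
Moreover, $S_n\psi$ omits a fraction at most $2dr/n$ of the sites of $I_n$.
For the upper bound on $P(\psi)$, apply the inequality to the marginal of an equilibrium state.
For the lower bound, fill the blocks $nv+I_n$, $v\in\Z^d$, independently according to the
optimal $\pi$, and average over the shifts in $I_n$.
This gives an invariant measure of entropy $n^{-d}H(\pi)$, under which the mean of $\psi$ is at
least $n^{-d}\pi(S_n\psi)-2dr\|\psi\|_\infty/n$.
\end{proof}

\subsection{Notions of Computability}

We use the same countable dense families $\dense$ as~\cite{GST}.
In $\M_\sigma(\Omega_\A)$, it consists of the uniform measures on periodic orbits.
In $\M(\{\pm1\}^\N)$, it consists of the finite dyadic mixtures of Dirac masses at sequences
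that are eventually $+1$.

A property is \emph{semi-decidable} if some algorithm halts exactly on the inputs that satisfy it.
A compact set $K$ is \emph{$\Pi_2$-computable} if there is a semi-decidable property
$\mathrm{Test}$ such that, for $\lambda\in\dense$ and $r\in\Q$,
\begin{equation}\label{eq:pi2}
d^*(\lambda,K)\leq r\iff\forall n\in\N,\ \mathrm{Test}(\lambda,r,n) .
\end{equation}
A map between sets of measures is \emph{computable} if an algorithm can approximate the cylinder
probabilities of the image to any precision, given access to arbitrarily precise approximations
of those of the argument.

\section{Topological and Computational Obstructions}\label{sec:obstructions}

This section proves the first part of the theorem, in any dimension.
The outline is that of~\cite[Section~3]{GST}.
We shorten the computability argument by reading $\Gib(\beta)$ off the directional derivatives
of the pressure.

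\subsection{Connectedness}

\begin{proposition}\label{prop:connected}
For every finite-range interaction, $\Gib(\infty)$ is non-empty, compact and connected.
\end{proposition}

\begin{proof}
Let $Y_b=\bigcup_{\beta\geq b}\Gib(\beta)$, and suppose that $Y_b$ is covered by open sets $U$
and $V$ with $U\cap V\cap Y_b=\emptyset$.
Being convex, each $\Gib(\beta)$ with $\beta\geq b$ lies in exactly one of them.
By Lemma~\ref{lem:continuity}, this splits $[b,\infty)$ into two open subsets, one of which must
be empty. So $Y_b$ is connected.
Thus $\Gib(\infty)=\bigcap_{b>0}\overline{Y_b}$ is a decreasing intersection of non-empty compact
connected sets, and it inherits these three properties.
\end{proof}

\subsection{The \texorpdfstring{$\Pi_2$}{Pi2} Upper Bound}

The following formula is classical (see~\cite[Chapter~3]{Ruelle}).

\begin{lemma}[Derivative of the Pressure]\label{lem:derivative}
For local functions $\psi$ and $g$,
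\[
\max_{\mu\in\Eq(\psi)}\mu(g)=\inf_{\tau\in\Q,\ \tau>0}\frac{P(\psi+\tau g)-P(\psi)}{\tau} .
\]
\end{lemma}

\begin{proof}
If $\mu\in\Eq(\psi)$ and $\mu_\tau\in\Eq(\psi+\tau g)$, the definition of $P$ gives
$\tau\mu(g)\leq P(\psi+\tau g)-P(\psi)\leq\tau\mu_\tau(g)$.
Let $\tau\to0$ along a sequence for which $\mu_\tau$ converges.
The limit lies in $\Eq(\psi)$ by Lemma~\ref{lem:continuity}.
\end{proof}

\begin{proposition}\label{prop:upper}
If a computable finite-range interaction defines a uniform model, then $\Gib(\infty)$ is
$\Pi_2$-computable.
\end{proposition}

\begin{proof}
For $\lambda\in\dense$, let $\rho(\lambda,\beta)=\max_{\mu\in\Gib(\beta)}d^*(\lambda,\mu)$.
We claim that
\[
d^*(\lambda,\Gib(\infty))\leq r\iff
\forall n\in\N,\ \exists\beta\in\Q\cap(n,\infty),\ \rho(\lambda,\beta)<r+2^{-n} .
\]
The implication from right to left follows from compactness.
For the other one, let $\mu_\beta$ be a point of $\Gib(\beta)$ farthest from $\lambda$.
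By uniformity, this trajectory accumulates at a ground state nearest to $\lambda$.
Hence $\rho(\lambda,\beta)<r+2^{-n}$ for some real $\beta>n$, and Lemma~\ref{lem:continuity}
allows us to take $\beta$ rational.

It remains to see that $\rho(\lambda,\beta)<r'$ is semi-decidable, for $\beta,r'\in\Q$.
Let $F_m$ be the finite set of the local functions
$\sum_{n=1}^m2^{-n-1}\sum_{w\in\A^{I_n}}\pm\mathbf 1_{[w]}$, for all choices of signs.
The $m$-th partial sum of $d^*(\lambda,\mu)$ equals $\max_{g\in F_m}(\mu(g)-\lambda(g))$.
By Lemma~\ref{lem:derivative}, $\rho(\lambda,\beta)<r'$ is therefore equivalent to
\[
\exists m,\ \forall g\in F_m,\ \exists\tau\in\Q\cap(0,\infty),\quad
\frac{P(-\beta\varphi+\tau g)-P(-\beta\varphi)}{\tau}-\lambda(g)<r'-2^{-m} .
\]
Lemma~\ref{lem:pressure} computes both pressures to any precision, and $F_m$ is finite, so this
condition is semi-decidable.
\end{proof}

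\section{Constructing a Model from a Machine}\label{sec:construction}

From now on $d=2$. In a site $(i,t)$, we think of $i$ as a position on a tape and of $t$ as time.

\subsection{General Ideas of the Construction}

Let $\eps=2^{-\beta}$.
Each site will carry a switch, which is $\on$ with probability about $\eps^{10}$, $\off$ with
probability about $\eps^2$, and $\idle$ otherwise.
A switch $\on$ activates the column above it, up to the next switch that is not $\idle$.
A Turing machine runs along this active segment, with its tape extending to the right.
At each step it emits a letter, which is copied rightwards along the row
(Figure~\ref{fig:run}).

A run lasts about $\eps^{-2}$ steps, so its tape has at most about $\eps^{-2}$ cells.
This is much less than the distance $\eps^{-8}$ between active sites in a row.
A typical window therefore sees only the stripes emitted by the nearest run on its left, at a
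geometrically distributed time.
The region involved has area about $\eps^{-10}$, so it is unlikely to contain a violation of the
rules, which has probability about $\eps^{13}$ per site.
Theorem~\ref{thm:abel} will make this outline precise.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\foreach \y in {0,0.4,0.6,1.2,1.6,1.8,2.2}
  {\fill[black!15] (0,\y) rectangle (11,\y+0.2);}
\filldraw[fill=white] (0,0) -- (0,2.4) -- (2.4,2.4) -- cycle;
\draw[ultra thick] (0,0) -- (0,2.4);
\fill (0,0) circle (3pt);
\filldraw[fill=white] (0,2.4) circle (3pt);
\node[left] at (-0.1,0) {$\on$};
\node[left] at (-0.1,2.4) {$\off$};
\node at (0.75,1.75) {tape};
\draw[thick] (9.4,1) rectangle (10.2,1.8);
\node at (9.8,0.6) {window};
\draw[->] (11.5,0) -- (11.5,2.4) node[midway,right] {time};
\end{tikzpicture}
\caption{One run of the machine and the stripes that it emits.}
\label{fig:run}
\end{figure}

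\subsection{Machines with an Output}

\begin{definition}[Transmitter]
A \emph{transmitter} over a finite alphabet $\B$ is a deterministic Turing machine with one tape,
indexed by $\N$, whose head moves by at most one cell per step.
It starts on cell $0$ of the blank tape, and it never halts, never leaves the tape, and never
writes the blank symbol $\blank$.
Let $\Cells$ be the finite set of cell contents, a content being either a tape symbol alone or a
tape symbol with the head and its state.
Each content $c$ that includes the head has a label $\out(c)\in\B$.
The \emph{output} of the transmitter is the sequence $y=(y_t)_{t\in\N}$, where $y_t$ is the label
of the cell under the head at time $t$.
\end{definition}

Let $z_t\in\Cells^\N$ be the configuration at time $t$, so that $z_0=c_*\blank\blank\cdots$ for
some $c_*\in\Cells$. With the convention $z_t(-1)=\blank$, there is a map
$f:\Cells^3\to\Cells$ such that
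\[
z_{t+1}(i)=f\bigl(z_t(i-1),z_t(i),z_t(i+1)\bigr)\qquad(i,t\in\N) .
\]
The cells whose content is not $\blank$ are those visited so far. Hence
\begin{equation}\label{eq:segment}
\{i\in\N:z_t(i)\neq\blank\}\text{ is an initial segment of }\ii{0}{t} .
\end{equation}

\subsection{Layers, Rules and Energies}

Fix a transmitter. Our alphabet is
\[
\A=\{\idle,\on,\off\}\times\{0,1\}\times\Cells\times\B .
\]
We write $x_v=(s_v,a_v,c_v,b_v)$, and call these layers the \emph{switch}, the \emph{activity},
the \emph{tape} and the \emph{colour}.
For a site $v=(i,t)$, let $W=(i-1,t)$ be its left neighbour, and let $SW$, $S$, $SE$ be the sites
$(i-1,t-1)$, $(i,t-1)$, $(i+1,t-1)$ below it.
The switch is unconstrained. The other layers obey the following rules, in each of which the
first applicable line is used:
\begin{align}
a_v&=\begin{cases}
1&\text{if }s_v=\on,\\
0&\text{if }s_v=\off,\\
a_S&\text{otherwise,}
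\end{cases}\tag{R1}\label{R1}\\[1ex]
c_v&=\begin{cases}
c_*&\text{if }s_v=\on,\\
f(\blank,c_S,c_{SE})&\text{if }a_v=1,\\
\blank&\text{if }s_W=\on\text{ or }c_W=\blank,\\
f(c_{SW},c_S,c_{SE})&\text{otherwise,}
\end{cases}\tag{R2}\label{R2}\\[1ex]
b_v&=\begin{cases}
\out(c_v)&\text{if $c_v$ includes the head,}\\
b_W&\text{otherwise.}
\end{cases}\tag{R3}\label{R3}
\end{align}
A site at which one of the rules fails is a \emph{fault}. Define the local energy
\[
e(x)=2\cdot\mathbf 1\{s_0=\off\}+10\cdot\mathbf 1\{s_0=\on\}
+13\cdot\mathbf 1\{\text{the origin is a fault}\} .
\]
It is an integer between $0$ and $23$, and depends only on the sites of $\ii{-1}{1}^2$.
To obtain an interaction with values in $\{0,1\}$, we spread it over squares of $23$ different
sizes:
\[
\Phi_{v+\ii{-j}{j}^2}(x)=\mathbf 1\{e(\sigma^v(x))\geq j\}\qquad(v\in\Z^2,\ 1\leq j\leq23) ,
\]
and $\Phi_I=0$ for all other sets $I$.
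The potential $\varphi$ of $\Phi$ satisfies $\mu(\varphi)=\sum_{j=1}^{23}\mu(e\geq j)=\mu(e)$ for
every invariant $\mu$. Therefore $\Gib(\beta)=\Eq(-\beta e)$.

\subsection{Undisturbed Runs}

A run that meets no fault and no other active site is correct, whatever surrounds it.

\begin{lemma}[Undisturbed Run]\label{lem:run}
Let $n\in\N$ and $x\in\Omega_\A$. Assume that
\begin{itemize}
\item $s_{(0,0)}=\on$, and $s_{(0,t)}=\idle$ for $1\leq t\leq n$;
\item the rectangle $\ii{0}{n+2}\times\ii{0}{n}$ contains no fault, and its sites outside column
$0$ have activity $0$.
\end{itemize}
Then $c_{(i,t)}=z_t(i)$ throughout this rectangle.
Furthermore, let $0\leq t\leq n$ and $\ell\geq n+2$.
If all sites of $\ii{n+2}{\ell}\times\{t\}$ have activity $0$ and none is a fault, then
$c_{(\ell,t)}=\blank$ and $b_{(\ell,t)}=y_t$.
\end{lemma}

\begin{proof}
By \eqref{R1}, column $0$ of the rectangle has activity $1$, and the origin is the only site of
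the rectangle whose switch is $\on$.
By the first and third lines of \eqref{R2}, row $0$ reads $c_*\blank\cdots\blank$.

Suppose that row $t<n$ is correct, and go through row $t+1$ from left to right.
For $i=0$, the second line of \eqref{R2} gives $z_{t+1}(0)$. Let $i\geq1$.
If $z_{t+1}(i-1)=\blank$, then the third line gives $\blank$, which equals $z_{t+1}(i)$ by
\eqref{eq:segment}.
Otherwise $i-1\leq t+1\leq n$ by \eqref{eq:segment}, so the three sites below $(i,t+1)$ lie in the
rectangle, and the fourth line gives $z_{t+1}(i)$.

For the last claim, $c_{(n+2,t)}=z_t(n+2)=\blank$, and the third line of \eqref{R2} propagates
this blank up to column $\ell$.
So exactly one site of $\ii{0}{\ell}\times\{t\}$ includes a head. By \eqref{R3}, its label $y_t$
is copied up to column $\ell$.
\end{proof}

\section{Gibbs Measures as Abel Means}\label{sec:gibbs}

We keep the transmitter and the interaction of the previous section, and the notation
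$\eps=2^{-\beta}$.

\subsection{Independence of Switches and Faults}

The next lemma is the form of the correspondence of~\cite{DK,GKLM} that we need.
Here the sites are updated one at a time rather than row by row.

\begin{lemma}[Independence]\label{lem:iid}
Under any $\mu\in\Gib(\beta)$, the switches $(s_v)_{v\in\Z^2}$ are independent, and take the
values $\idle$, $\off$, $\on$ with probabilities proportional to $1$, $\eps^2$, $\eps^{10}$.
Each site is a fault with probability at most $|\A|\eps^{13}$.
\end{lemma}

\begin{proof}
The energy $e(x)$ depends only on $x_0$ and $x_\Past$.
Given $x_\Past$ and $s_0$, exactly one of the $|\A|/3$ triples $(a_0,c_0,b_0)$ obeys the rules.
Hence
\[
\sum_{x_0\in\A}2^{-\beta e(x)}
=\bigl(1+\eps^2+\eps^{10}\bigr)\bigl(1+(|\A|/3-1)\eps^{13}\bigr)=:Z
\]
does not depend on $x_\Past$.
Summing over the sites of $I_n$ one at a time, from the last to the first, gives
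$Z_n(-\beta e)=Z^{(n-2)^2}|\A|^{n^2-(n-2)^2}$.
So $P(-\beta e)=\log Z$ by Lemma~\ref{lem:pressure}.

Consider the probability kernel $\pi(x_0\mid x_\Past)=2^{-\beta e(x)}/Z$.
By \eqref{eq:past}, every invariant $\mu$ satisfies
\[
h(\mu)-\beta\mu(e)=\log Z-
\int D\bigl(\mu(\,\cdot\mid x_\Past)\,\big\|\,\pi(\,\cdot\mid x_\Past)\bigr)\,d\mu(x) ,
\]
where $D$ is the relative entropy of distributions on $\A$.
For $\mu\in\Gib(\beta)$ the integral vanishes, so $\pi$ is the conditional law of $x_0$ given
$x_\Past$.
Under $\pi$, the switch has the stated law and a fault has probability at most $|\A|\eps^{13}$,
whatever $x_\Past$ is.
By shift-invariance, each switch is thus independent of all the preceding ones.
\end{proof}

In particular, a switch differs from $\idle$ with probability $q$, and in that case it is $\on$
with conditional probability $\theta$, where
\begin{equation}\label{eq:q}
q=q(\beta)=\frac{\eps^2+\eps^{10}}{1+\eps^2+\eps^{10}}\sim\eps^2 ,\qquad
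\theta=\frac{\eps^8}{1+\eps^8}\sim\eps^8\qquad(\beta\to\infty) .
\end{equation}

\subsection{The Content of a Typical Window}

We regard $\B$ as a subset of $\A$, by identifying $b$ with $(\idle,0,\blank,b)$.
A sequence $\omega\in\B^\Z$ defines the \emph{striped} configuration $(i,t)\mapsto\omega_t$.
Let $\str:\M(\B^\Z)\to\M(\Omega_\A)$ be the induced map on measures.
It is affine, and preserves shift-invariance and each $d_k$.

Extend the output $y$ arbitrarily to negative times. For $0<q<1$, its \emph{Abel mean} is
\[
\alpha_q=\sum_{t\geq0}q(1-q)^t\,\delta_{\sigma^t(y)}\in\M(\B^\Z) .
\]

\begin{theorem}[Abel Means]\label{thm:abel}
For every $k\geq1$, as $\beta\to\infty$,
\[
\sup_{\mu\in\Gib(\beta)}d_k\bigl(\mu,\str(\alpha_{q(\beta)})\bigr)=O(2^{-\beta}) .
\]
\end{theorem}

\begin{proof}
Let $L=\lceil\eps^{-3}\rceil$ and $R=\lceil\eps^{-9}\rceil$, with $\beta$ large enough that
$k\leq L$. Let $x$ have law $\mu\in\Gib(\beta)$.
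By shift-invariance, we may replace $I_k$ by the window
$\Lambda=\ii{-k+1}{0}\times\ii{0}{k-1}$. We also put $\Delta=\ii{-R}{0}\times\ii{-L}{L}$.

The \emph{age} of a site $v$ is the least $t\geq0$ such that $s_{v-(0,t)}\neq\idle$.
We call $v$ \emph{lit} if this switch is $\on$.
By Lemma~\ref{lem:iid}, a site is lit and of age $t$ with probability $\theta q(1-q)^t$, and such
events in distinct columns are independent.
Let $J\geq0$ be minimal such that $(-J,0)$ is lit, and let $T$ be the age of that site. Then
\begin{equation}\label{eq:JT}
\mu(J=j,\ T=t)=\theta(1-\theta)^j\,q(1-q)^t ,
\end{equation}
and $(J,T)$ is independent of the switches above row $0$.
Consider the following four events.

\begin{enumerate}
\item[(E1)] There is no fault in $\ii{-R}{0}\times\ii{-2L}{L}$, and every site of $\Delta$ has
age at most $L$.

This fails with probability $O\bigl(RL\eps^{13}+RL(1-q)^L\bigr)$.

\item[(E2)] We have $4L\leq J\leq R$.

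This fails with probability at most $4L\theta+(1-\theta)^R$.

\item[(E3)] Whenever $0\leq j\leq R$ and $(-j,0)$ is lit, no site of
$\ii{-j+1}{-j+3L}\times\ii{-L}{L}$ is lit.

This fails with probability at most $(R+1)\cdot3L(2L+1)\cdot\theta^2$.

\item[(E4)] No switch of $\ii{-R}{0}\times\ii{1}{k-1}$ is $\on$, and all switches of $\Lambda$
and of $\{-J\}\times\ii{1}{k-1}$ are $\idle$.

This fails with probability at most $(R+1)k\eps^{10}+(k^2+k)q$.
\end{enumerate}

By \eqref{eq:q}, both $qL$ and $\theta R$ are equivalent to $1/\eps$, so $(1-q)^L$ and
$(1-\theta)^R$ decay faster than any power of $\eps$.
Thus all four bounds are $O(\eps)$, with constants depending only on $k$ and $|\A|$.

Assume that the four events hold.
By (E1) and \eqref{R1}, a site of $\Delta$ has activity $1$ if and only if it is lit.
By (E1) and (E2), we have $T\leq L$.
Put $n=T+k-1$, so that $n+2\leq3L$. We apply Lemma~\ref{lem:run} with the origin moved to
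$(-J,-T)$.
The switch there is $\on$. Those above it are $\idle$ up to row $k-1$, by the definition of $T$
and by (E4).
The rectangle $\ii{-J}{-J+n+2}\times\ii{-T}{k-1}$ lies in $\Delta$, so it contains no fault.
By (E3), its sites outside column $-J$ have activity $0$.
The hypotheses of the lemma are therefore satisfied.

No site of $\ii{-J+1}{0}\times\{0\}$ is lit, by the minimality of $J$.
By (E4), the same holds for $\ii{-J+1}{0}\times\ii{0}{k-1}$.
Since $J\geq4L$, the window $\Lambda$ lies to the right of the rectangle above.
The last claim of Lemma~\ref{lem:run}, together with (E4), now gives
\[
x_{(i,t)}=(\idle,0,\blank,y_{T+t})\qquad\text{for all }(i,t)\in\Lambda .
\]
This identity holds with probability $1-O(\eps)$.
By \eqref{eq:JT}, the unconditional law of the pattern on its right-hand side is the marginal of
$\str(\alpha_q)$ on $\Lambda$, which proves the theorem.
\end{proof}

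\section{Realising \texorpdfstring{$\Pi_2$}{Pi2} Sets as Sets of Ground States}
\label{sec:forcing}

It remains to choose the transmitter.
We first describe the target set by a slowly moving computable sequence, and then make the Abel
means follow that sequence.

\subsection{Connected \texorpdfstring{$\Pi_2$}{Pi2} Sets as Accumulation Sets}

Let $X$ be either $\M(\{\pm1\}^\N)$ or $\M_\sigma(\B^\Z)$. We need two properties of its family
$\dense$.

First, the distance $d^*$ between two elements of $\dense$ is a rational number that can be
computed exactly. Indeed, they have finitely many atoms, with rational weights, and $d_n$ is
constant as soon as the coordinates in $I_n$ distinguish these atoms.

Second, given $k$, we can compute a finite set $\dense_k\subseteq\dense$ such that every point of
$X$ is at distance less than $2^{-k}$ from $\dense_k$.
In $\M(\{\pm1\}^\N)$, it suffices to round the probabilities of the words of a large length $n$.
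For $\nu\in\M_\sigma(\B^\Z)$, round these probabilities to multiples of $1/M$ with sum $1$, and
concatenate $M$ words of length $n$ in the resulting proportions.
This gives a word $u$ of length $nM$ with $d_i(\widehat u,\nu)\leq|\B|^n/M+2i/n$ for all $i$.
So we can take $\dense_k=\{\widehat u:|u|=nM\}$ for explicit $n$ and $M$.

The next lemma is due to Hellouin de Menibus and Sablik~\cite[Proposition~6]{HS}, and was
extended in~\cite[Section~3.2]{GST}. Our proof is a condensed form of the latter argument.

\begin{lemma}[Slow Sequences]\label{lem:sequence}
Let $K\subseteq X$ be non-empty, closed, connected and $\Pi_2$-computable.
There is a computable sequence $(m_j)$ in $\dense$ such that $\Acc(m_j)=K$ and
$d^*(m_j,m_{j+1})\to0$.
\end{lemma}

\begin{proof}
With the notation of \eqref{eq:pi2}, say that $\lambda'\in\dense_i$ \emph{passes $k$ tests} (at
level $i$) if $\mathrm{Test}(\lambda',2^{-i},n)$ holds for all $n\leq k$.
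Let $V_k$ be the set of those $\lambda\in\dense_k$ such that, for each $i\leq k$, some
$\lambda'\in\dense_i$ with $d^*(\lambda,\lambda')<2^{1-i}$ passes $k$ tests.
The relation $\lambda\in V_k$ is semi-decidable, and it has two properties.
\begin{enumerate}
\item[(a)] \emph{Every $\nu\in K$ is at distance less than $2^{-k}$ from $V_k$.}
Indeed, choose $\lambda'_i\in\dense_i$ with $d^*(\lambda'_i,\nu)<2^{-i}$ for each $i\leq k$.
These points pass all tests, so $\lambda'_k\in V_k$.
\item[(b)] \emph{We have $\max_{\lambda\in V_k}d^*(\lambda,K)\to0$.}
Indeed, fix $i$. As $\dense_i$ is finite, for $k$ large its only points that pass $k$ tests are
within $2^{-i}$ of $K$. All points of $V_k$ are then within $3\cdot2^{-i}$ of $K$.
\end{enumerate}
Enumerate the pairs $(k,\lambda)$ with $\lambda\in V_k$, computably and without repetition, as
$(k_j,\lambda_j)_{j\in\N}$.
Each $V_k$ is finite and non-empty, so $k_j\to\infty$.
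By (a) and (b), $d^*(\lambda_j,K)\to0$ and $\Acc(\lambda_j)=K$.

We now fill in the jumps.
Call \emph{$k$-chain} a finite sequence from $\lambda_j$ to $\lambda_{j+1}$ whose steps are
shorter than $3\cdot2^{-k}$, and whose intermediate points $\lambda$ are such that $(k,\lambda)$
is among the first $j$ pairs enumerated.
By a finite search, find the largest $k\leq j$ for which a $k$-chain exists, and insert the
intermediate points of such a chain between $\lambda_j$ and $\lambda_{j+1}$.
If there is no such $k$, insert nothing. Let $(m_j)$ be the resulting sequence.

Fix $k$. For $j$ large, all of $V_k$ has been enumerated, and $\lambda_j$ and $\lambda_{j+1}$ are
within $2^{-k}$ of points $\nu,\nu'\in K$.
As $K$ is connected, $\nu$ and $\nu'$ are joined by a finite sequence in $K$ with steps shorter
than $2^{-k}$. Moving each of its points to $V_k$ by (a) yields a $k$-chain.
So the value of $k$ selected at step $j$ tends to infinity.
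Hence the steps of $(m_j)$ tend to $0$, and by (b) the inserted points add no accumulation point
outside $K$.
\end{proof}

\subsection{Programming the Abel Means}

Concatenating long periodic blocks is the classical way to prescribe the accumulation points of
ergodic averages~\cite{Sigmund}. We need to do so at the rate of one letter per step.
As in~\cite{HS,GST}, we gain computation time by repeating the terms of the sequence.

\begin{proposition}\label{prop:transmitter}
Let $(u_j)_{j\in\N}$ be a computable sequence of non-empty words on $\B$ such that
$d^*(\widehat u_j,\widehat u_{j+1})\to0$.
There are a transmitter and a monotone function $q\mapsto j_q\in\N$, which tends to infinity as
$q\to0$ and takes all large values, such that $d_k(\alpha_q,\widehat u_{j_q})\to0$ for every $k$.
\end{proposition}

\begin{proof}
\emph{Slowing down.}
Fix a Turing machine that prints $u_0,u_1,\dots$ in order, at most one letter per step.
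Let $j(n)$ be the index of the last word completed within $\lfloor\sqrt n\rfloor$ steps, or $0$
if there is none.
Then $j(n)\to\infty$ with increments in $\{0,1\}$, and $|u_{j(n)}|\leq\sqrt n$ for $n$ large.
Put $\nu_n=\widehat u_{j(n)}$, so that $d^*(\nu_n,\nu_{n+1})\to0$.
Let $w_n$ be the prefix of length $n$ of $u_{j(n)}u_{j(n)}\cdots$.
It can be computed in time polynomial in $n$.

\emph{The transmitter.}
It works in stages $n=1,2,\dots$, and uses a spare symbol in place of $\blank$ when erasing.
Stage $n$ begins with a \emph{preparation}, of duration polynomial in $n$, during which the
output is arbitrary.
The machine obtains $n$ from the length of the zone left by the previous stage, and lays out a
zone of $n$ cells with marked ends and three tracks.
These hold $w_n$, the mirror image of $w_n$, and an $n$-bit counter set to zero.

Then comes the \emph{display}, in which the head makes round trips across the zone, staying in
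place when it turns.
During the $n$ steps to the right, it emits the letters of the first track and adds $1$ to the
counter, keeping the carry in its state.
During the $n$ steps to the left, it emits the letters of the second track.
Each round trip thus emits $w_nw_n$.
The stage ends with the round trip in which the counter overflows, so the display consists of
$2^{n+1}$ consecutive copies of $w_n$.

Stage $n$ lasts $n2^{n+1}+n^{O(1)}$ steps. Its starting time $t_n$ therefore satisfies
$t_n\sim n2^{n+1}$.
For small $q$, define $n=n(q)$ by $t_n\leq1/q<t_{n+1}$, and put $j_q=j(n(q))$.
This function is monotone, tends to infinity and takes all large values.

\emph{The Abel means.}
Fix $k$ and $i\geq1$, and let $q\to0$.
Let $T$ be a random time with $\Pr(T=t)=q(1-q)^t$, so that $y_T\cdots y_{T+k-1}$ is distributed
as the marginal of $\alpha_q$ on $I_k$.
Since $\Pr(T=t)\leq q$ and $T$ has mean at most $1/q$,
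\[
\Pr(T<t_{n-i})\leq\frac{t_{n-i}}{t_n}\to2^{-i} ,\qquad
\Pr(T\geq t_{n+i+1})\leq\frac{t_{n+1}}{t_{n+i+1}}\to2^{-i} .
\]
The probability that $T$ falls in the preparation of one of the stages $n-i,\dots,n+i$ is at most
$n^{O(1)}/t_n\to0$.
So, outside an event of probability at most $2^{1-i}+o(1)$, the time $T$ falls in a displayed
copy of some $w_m$ with $|m-n|\leq i$.

Condition on $T$ falling in one given such copy.
The probabilities of its $m$ positions differ by a factor between $(1-q)^m$ and $1$, and
$qm\to0$, so $T$ is within $o(1)$ of being uniform on them.
Apart from at most $\sqrt m+k$ positions at the end, these positions form whole periods of
$u_{j(m)}$, and the $k$ letters read from each of them lie inside the copy.
Hence the conditional law of $y_T\cdots y_{T+k-1}$ is within $o(1)$ of the marginal of $\nu_m$,
uniformly in the copy.
As $|m-n|\leq i$, we also have $d_k(\nu_m,\nu_n)\to0$.
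Averaging over the copies gives $\limsup_{q\to0}d_k(\alpha_q,\nu_n)\leq2^{2-i}$, and $i$ is
arbitrary.
\end{proof}

\begin{theorem}[Realisation]\label{thm:realisation}
Let $(u_j)$ be as in Proposition~\ref{prop:transmitter}.
There is a finite-range interaction on $\Z^2$, with values in $\{0,1\}$ and an alphabet
$\A\supseteq\B$, whose model is uniform and satisfies $\Gib(\infty)=\str(\Acc(\widehat u_j))$.
\end{theorem}

\begin{proof}
Take the interaction of Section~\ref{sec:construction} for the transmitter of
Proposition~\ref{prop:transmitter}. By that proposition and Theorem~\ref{thm:abel},
\[
\sup_{\mu\in\Gib(\beta)}d^*\bigl(\mu,\str(\widehat u_{j_{q(\beta)}})\bigr)
\underset{\beta\to\infty}{\longrightarrow}0 .
\]
As $q(\beta)$ decreases continuously to $0$, the index $j_{q(\beta)}$ tends to infinity and runs
through all large integers.
So every trajectory has the same set of accumulation points, namely $\str(\Acc(\widehat u_j))$,
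and this set is $\Gib(\infty)$.
\end{proof}

Applying Lemma~\ref{lem:sequence} in $\M_\sigma(\B^\Z)$ gives at once the following analogue, for
ground states, of the realisation theorems of~\cite{HS,MS}.

\begin{corollary}\label{cor:stripes}
For every non-empty, closed, connected, $\Pi_2$-computable set $K\subseteq\M_\sigma(\B^\Z)$, some
finite-range interaction on $\Z^2$ with values in $\{0,1\}$ defines a uniform model with
$\Gib(\infty)=\str(K)$.
\end{corollary}

\subsection{Proof of the Main Theorem}

The first part consists of Propositions~\ref{prop:connected} and~\ref{prop:upper}.

For the second part, let $\B=\{+1,-1,\#\}$, and define
$\gamma:\M(\{\pm1\}^\N)\to\M_\sigma(\B^\Z)$ by
\[
\gamma(m)=\sum_{n\geq1}2^{-n}\sum_{w\in\{\pm1\}^n}m([w])\,\widehat{\#w} .
\]
This map is affine. It is continuous and computable, since the terms of index greater than $n$
have total mass $2^{-n}$.
Among the periodic orbits in the sum, only that of $\#w$ contains the word $\#w\#$. Therefore
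\[
m([w])=2^n(n+1)\,\gamma(m)([\#w\#])\qquad(w\in\{\pm1\}^n,\ n\geq1) .
\]
It follows that $\str\circ\,\gamma$ is a computable affine homeomorphism of $\M(\{\pm1\}^\N)$
onto its image. Its inverse is computable too, by reading the probability of $\#w\#$ along a
column. Neither map depends on $K$.

Given $K$, let $(m_j)$ be the sequence of Lemma~\ref{lem:sequence}.
Periodic measures are dense in $\M_\sigma(\B^\Z)$ and $\gamma$ is computable, so a search finds,
for each $j$, a word $u_j$ with $d^*(\widehat u_j,\gamma(m_j))<2^{-j}$.
As $\gamma$ is continuous on a compact space, we have
$d^*(\widehat u_j,\widehat u_{j+1})\to0$ and $\Acc(\widehat u_j)=\gamma(K)$.
Theorem~\ref{thm:realisation} now provides a uniform model with
$\Gib(\infty)=\str(\gamma(K))$.
If $K$ has at least two points, then so does $\Gib(\infty)$, and the model is uniformly chaotic.
\qed

\begin{thebibliography}{99}

\bibitem{BBDT}
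S.~Barbieri, R.~Bissacot, G.~Dalle~Vedove and P.~Thieullen,
\emph{Zero-temperature chaos in bidimensional models with finite-range potentials},
arXiv:2208.10346.

\bibitem{Bremont}
J.~Br\'emont, \emph{Gibbs measures at temperature zero},
Nonlinearity \textbf{16} (2003), 419--426.

\bibitem{CH}
J.-R.~Chazottes and M.~Hochman, \emph{On the zero-temperature limit of Gibbs states},
Comm. Math. Phys. \textbf{297} (2010), 265--281.

\bibitem{CS}
J.-R.~Chazottes and M.~Shinoda,
\emph{On the absence of zero-temperature limit of equilibrium states for finite-range
interactions on the lattice $\Z^2$}, arXiv:2010.08998.

\bibitem{DK}
E.~Domany and W.~Kinzel,
\emph{Equivalence of cellular automata to Ising models and directed percolation},
Phys. Rev. Lett. \textbf{53} (1984), 311--314.

\bibitem{ER}
A.~C.~D.~van~Enter and W.~M.~Ruszel, \emph{Chaotic temperature dependence at zero temperature},
J. Stat. Phys. \textbf{127} (2007), 567--573.

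\bibitem{GS}
L.~Gayral and M.~Sablik,
\emph{Non-robustness of the zero-temperature-limit Gibbs measures to perturbations of the
potential}, arXiv:2507.18325.

\bibitem{GST}
L.~Gayral, M.~Sablik and S.~Taati,
\emph{Characterisation of the set of ground states of uniformly chaotic finite-range lattice
models}, arXiv:2302.07326.

\bibitem{Georgii}
H.-O.~Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed., De Gruyter, 2011.

\bibitem{GKLM}
S.~Goldstein, R.~Kuik, J.~L.~Lebowitz and C.~Maes,
\emph{From PCA's to equilibrium systems and back},
Comm. Math. Phys. \textbf{125} (1989), 71--79.

\bibitem{HS}
B.~Hellouin de Menibus and M.~Sablik,
\emph{Characterisation of sets of limit measures of a cellular automaton iterated on a random
configuration}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 601--650; arXiv:1301.1998.

\bibitem{MS}
H.~Marsan and M.~Sablik,
\emph{Characterization of the set of zero-noise limits measures of perturbed cellular automata},
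arXiv:2412.04672.

\bibitem{MT}
J.~Mi\k{e}kisz and S.~Taati,
\emph{Quasicrystalline Gibbs states in 4-dimensional lattice-gas models with finite-range
interactions}, arXiv:2512.24436.

\bibitem{Ruelle}
D.~Ruelle, \emph{Thermodynamic Formalism}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Sigmund}
K.~Sigmund, \emph{On dynamical systems with the specification property},
Trans. Amer. Math. Soc. \textbf{190} (1974), 285--299.

\end{thebibliography}

\end{document}
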